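\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\conv}{conv}

\title{Planar S-systems: permanence via a scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the characterization of permanence of planar S-systems due to Boros and Hofbauer. It rests on two lemmas about one scalar differential equation.
\end{abstract}

\maketitle

\section{Introduction}

In an S-system, a type of biochemical model that goes back to Savageau \cite{S}, each variable is produced according to one power law and consumed according to another. Boros and Hofbauer \cite{BH} determined, up to one marginal case, which planar S-systems are permanent. Their proof, the only one we know of, embeds the plane as an invariant surface in a replicator system on a tetrahedron. It examines nine configurations of the boundary of this surface, and it uses center manifolds, the persistence theorem of Butler and Waltman \cite{BW}, a stability criterion for heteroclinic cycles, and the global stability theorem of \cite{BHMR}.

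Here we prove the same characterization, with all its degenerate cases, without leaving the plane. In logarithmic coordinates the nullclines cut the plane into four sectors, and in each sector the orbits solve a scalar equation. One lemma estimates where an orbit leaves a sector, and another decides whether an orbit can go to infinity inside a sector. Beyond that we need only textbook facts: the Poincar\'e--Bendixson theorem, the index, and the divergence theorem.

Several ingredients come from the papers of Boros, Hofbauer, and M\"uller \cite{BHM} and of these authors with Regensburger \cite{BHMR}: the exponential form and its symmetries, the Dulac function, the distinction between spiralling and eventually monotone solutions, and the construction of unbounded solutions from forward invariant regions. Multiplying ratios around a cycle, as we do in Section \ref{sec:scalar}, is the classical way to test the stability of a heteroclinic cycle, cf.\ \cite{Ho}. No theorem of these papers is assumed below.

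Finally, we illustrate the method on the Lotka reactions with generalized mass-action kinetics.

\section{Planar S-systems}\label{sec:planar}

We consider
\begin{align*}
\dot x_i = \alpha_i\, x_1^{g_{i1}} x_2^{g_{i2}} - \beta_i\, x_1^{h_{i1}} x_2^{h_{i2}} \quad (i=1,2)
\end{align*}
on the open positive quadrant, with $\alpha_i,\beta_i>0$ and real exponents. A system is called \emph{permanent} if its state space contains a compact forward invariant set that attracts every solution. By the Poincar\'e--Bendixson theorem, this requires a positive equilibrium $x^*$. Let $\gamma_i=\alpha_i (x_1^*)^{g_{i1}}(x_2^*)^{g_{i2}}/x_i^*$. The substitution $x_1=x_1^*\e^{\gamma_1u}$, $x_2=x_2^*\e^{\gamma_2v}$ preserves permanence and gives a system of the form
\begin{align}\label{eq:ode}
\begin{split}
\dot u &= \e^{a_1 u + b_1 v} - \e^{a_2 u + b_2 v}, \\
\dot v &= \e^{a_3 u + b_3 v} - \e^{a_4 u + b_4 v}
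\end{split}
\end{align}
on $\mathbb{R}^2$. From now on, $a,b\in\mathbb{R}^4$ are arbitrary. Solutions are followed forward in time on their maximal, possibly finite, interval of existence.

Let $J$ be the Jacobian matrix at the origin, and define $\xi$ and $\eta$ by
\begin{align*}
J=\begin{pmatrix} a_1-a_2 & b_1-b_2\\ a_3-a_4 & b_3-b_4\end{pmatrix},
\qquad
\begin{pmatrix}\xi\\ \eta\end{pmatrix}=J\begin{pmatrix}u\\ v\end{pmatrix}.
\end{align*}
Then
\begin{align}\label{eq:factored}
\dot u=\e^{a_1u+b_1v}(1-\e^{-\xi}),\qquad \dot v=\e^{a_3u+b_3v}(1-\e^{-\eta}).
\end{align}
Thus $\sgn\dot u=\sgn\xi$ and $\sgn\dot v=\sgn\eta$, and the set of equilibria is $\ker J$.

Following \cite{BH}, we write $P_i=(a_i,b_i)$, $\Delta(ijk)=\det(P_j-P_i,P_k-P_i)$, and
\begin{align*}
c=(c_1,c_2,c_3,c_4)=\big(\Delta(243),\Delta(134),\Delta(142),\Delta(123)\big).
\end{align*}
Expanding the determinants gives
\begin{gather}
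\det J=c_1+c_2=-c_3-c_4,\label{eq:det}\\
(\det J)(P_3-P_1)=-c_2(P_1-P_2)-c_4(P_3-P_4).\label{eq:cramer}
\end{gather}

The following changes of coordinates, named as in \cite{BHMR}, preserve the form of the ODE~\eqref{eq:ode} as well as $\det J$ and $\tr J$.
\begin{align*}
\begin{array}{c|c|r|r|r}
 & \text{new }(u,v) & \multicolumn{1}{c|}{\text{new }a} & \multicolumn{1}{c|}{\text{new }b} & \multicolumn{1}{c}{\text{new }c}\\ \hline
\mathbf{s}_0 & (u,-v) & (a_1,a_2,a_4,a_3) & -(b_1,b_2,b_4,b_3) & (c_1,c_2,c_4,c_3)\\
\mathbf{s}_1 & (v,u) & (b_3,b_4,b_1,b_2) & (a_3,a_4,a_1,a_2) & -(c_3,c_4,c_1,c_2)\\
\mathbf{r}_2 & (-u,-v) & -(a_2,a_1,a_4,a_3) & -(b_2,b_1,b_4,b_3) & (c_2,c_1,c_4,c_3)\\
\mathbf{r}_3 & (v,-u) & (b_3,b_4,b_2,b_1) & -(a_3,a_4,a_2,a_1) & -(c_3,c_4,c_2,c_1)
\end{array}
\end{align*}
In particular, $\mathbf{s}_0$ changes the signs of $J_{12}$ and $J_{21}$, $\mathbf{s}_1$ exchanges $J_{11}$ with $J_{22}$ and $J_{12}$ with $J_{21}$, and $\mathbf{r}_2$ leaves $J$ unchanged. Reversing time replaces $(P_1,P_2,P_3,P_4)$ by $(P_2,P_1,P_4,P_3)$.

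\section{Main results}\label{sec:main}

The four statements in this section are those of \cite[Section 3]{BH}, with the same numbers. The index argument for the first one is also from there.

\begin{lemma}\label{lem:det}
Permanence of the ODE~\eqref{eq:ode} implies $\det J>0$.
\end{lemma}
\begin{proof}
If $\det J=0$, the set of equilibria is unbounded. If $\det J<0$, the only equilibrium is a saddle. By the Poincar\'e--Bendixson theorem, a bounded unstable separatrix would give a closed orbit or a homoclinic loop. Either would enclose an equilibrium of positive index, and there is none.
\end{proof}

We write $\conv(x,y)$ for the closed interval with endpoints $x$ and $y$, in either order.

\begin{theorem}\label{thm:same}
For $J_{11}J_{22}\geq0$, each of the following properties of the ODE~\eqref{eq:ode} implies the other two:
\begin{enumerate}[(i)]
\item permanence,
\item global asymptotic stability of the origin,
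\item $\det J>0$ together with one of
\begin{itemize}
\item[(A)] $J_{11}<0$ and $J_{22}<0$,
\item[(B1)] $J_{22}<0$ and $a_1=a_2\in\conv(a_3,a_4)$,
\item[(B2)] $J_{11}<0$ and $b_3=b_4\in\conv(b_1,b_2)$.
\end{itemize}
\end{enumerate}
\end{theorem}

The other two theorems are distinguished by the condition
\begin{align}\label{eq:nested}
a_1,a_2\in\conv(a_3,a_4)\quad\text{and}\quad b_3,b_4\in\conv(b_1,b_2).
\end{align}

\begin{theorem}\label{thm:cycle}
Let $\det J>0$ and $J_{12}J_{21}<0$, and let \eqref{eq:nested} hold. Put
\begin{align*}
L_\infty=(\sgn J_{21})\big[&(a_3-a_1)(b_2-b_3)(a_2-a_4)(b_4-b_1)\\
&-(b_3-b_1)(a_3-a_2)(b_2-b_4)(a_1-a_4)\big].
\end{align*}
Then the ODE~\eqref{eq:ode} is permanent when $L_\infty>0$, and it is not permanent when $L_\infty<0$.
\end{theorem}

\begin{theorem}\label{thm:opposite}
Let $J_{11}J_{22}<0$, and let \eqref{eq:nested} fail. Then permanence of the ODE~\eqref{eq:ode} is equivalent to the following: $\det J>0$, and for one column of Table \ref{tab:cases}, the sign pattern of $J$ and the ordering are as listed and one of (a), (b), (c) is true.
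\begin{enumerate}[(a)]
\item The inequalities in row (a) hold.
\item $\sgn c$ appears in row (b), and $m<(L+1)^{L+1}/L^L$, where $L$ is the quotient listed next to $\sgn c$.
\item $\sgn c$ appears in row (c), $m\leq1$, and $\tr J<0$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|c|c|c}
 & (C1) & (C2) & (C3) & (C4)\\ \hline
$\sgn J$ & $\sm{+}{-}{+}{-}$ & $\sm{+}{+}{-}{-}$ & $\sm{-}{-}{+}{+}$ & $\sm{-}{+}{-}{+}$\\
ordering & $a_4\leq a_2<a_1\leq a_3$ & $a_3\leq a_2<a_1\leq a_4$ & $b_1\leq b_4<b_3\leq b_2$ & $b_2\leq b_4<b_3\leq b_1$\\
$m$ & $-J_{11}/J_{12}$ & $J_{11}/J_{12}$ & $J_{22}/J_{21}$ & $-J_{22}/J_{21}$\\ \hline
(a) & $c_3,c_4<0$ & $c_3,c_4<0$ & $c_1,c_2>0$ & $c_1,c_2>0$\\ \hline
(b) & $(+,-,-,0)$, $c_2/c_3$ & $(+,-,0,-)$, $c_2/c_4$ & $(0,+,-,+)$, $c_4/c_2$ & $(+,0,-,+)$, $c_4/c_1$\\
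 & $(-,+,0,-)$, $c_1/c_4$ & $(-,+,-,0)$, $c_1/c_3$ & $(+,0,+,-)$, $c_3/c_1$ & $(0,+,+,-)$, $c_3/c_2$\\ \hline
(c) & $(+,0,-,0)$ & $(+,0,0,-)$ & $(0,+,-,0)$ & $(+,0,-,0)$\\
 & $(0,+,0,-)$ & $(0,+,-,0)$ & $(+,0,0,-)$ & $(0,+,0,-)$
\end{tabular}
\medskip
\caption{The four cases in Theorem \ref{thm:opposite}.}
\label{tab:cases}
\end{table}

As in \cite{BH}, Theorem \ref{thm:cycle} makes no claim for $L_\infty=0$. We prove Theorems \ref{thm:cycle}, \ref{thm:opposite}, and \ref{thm:same} in Sections \ref{sec:scalar}, \ref{sec:opposite}, and \ref{sec:same}, respectively.

\section{From S-systems to a scalar equation}\label{sec:scalar}

Throughout this section,
\begin{align}\label{eq:standing}
\det J>0\quad\text{and}\quad J_{12}<0<J_{21}.
\end{align}
We use the notation
\begin{align*}
k=-J_{12},\qquad m=J_{11}/k,\qquad (p,q)=P_3-P_1,\qquad w=pu+qv,
\end{align*}
so that $k>0$ and $\xi=k(mu-v)$.

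Let $S_1$, $S_2$, $S_3$, $S_4$ be the open sectors in which $\sgn(\xi,\eta)$ is $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$. We have $\dot\xi=J_{12}\dot v$ where $\xi=0$, and $\dot\eta=J_{21}\dot u$ where $\eta=0$. Hence the open half-lines between the sectors are crossed transversally, in the order $S_1\to S_2\to S_3\to S_4\to S_1$. Denote by $H_i$ the half-line through which $S_i$ is entered. Then $H_1=-H_3$ has direction $(J_{22},-J_{21})$, and $H_2=-H_4$ has direction $(1,m)$.

We say that a solution \emph{rotates} if it changes sector infinitely often. Any other nonconstant solution eventually stays in one sector, where $u$ and $v$ are monotone. Such a solution either converges to the origin or is unbounded, and in the latter case we say that it \emph{escapes}. Permanence only requires a bounded set that every solution visits, see Lemma \ref{lem:general}(i) in the appendix. This gives the following criterion.

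\begin{lemma}\label{lem:criterion}
Under \eqref{eq:standing}, the ODE~\eqref{eq:ode} is permanent if and only if no solution escapes and some bounded set is visited by every rotating solution.
\end{lemma}

The quarter turn $\mathbf{r}_3$ preserves \eqref{eq:standing} and makes $S_2$ the first sector of the new system. It is therefore enough to study $S_1$. There $u$ and $v$ increase, $v<mu$, and by \eqref{eq:factored} the orbits are the graphs of the solutions of
\begin{align}\label{eq:v}
v'=\frac{\mathrm{d}v}{\mathrm{d}u}=\e^{w}\,\frac{1-\e^{-\eta}}{1-\e^{-\xi}}.
\end{align}

\begin{lemma}\label{lem:passage}
Assume \eqref{eq:standing}, $p>0$, $q\geq0$, and $c_2\geq0$. Then no solution escapes in $S_1$. Further, for each $\eps>0$ there is a constant $C$ such that every passage through $S_1$ that begins on $H_1$ with $v=-r$ ends on $H_2$ with $u\leq(q/p+\eps)r+C$.
\end{lemma}
\begin{proof}
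By \eqref{eq:cramer}, $(\det J)w=-c_2\xi-c_4\eta$. So $w\leq M\eta$ on the closure of $S_1$ for some $M>0$. It follows that $w\leq0$ on $H_1$, and that $v'\geq\kappa\e^w$ at all points of $S_1$ with $w\geq1$, where $\kappa=1-\e^{-1/M}$.

Consider an orbit arc that starts at $(u_0,v_0)\in H_1\cup S_1$ and runs in $S_1$. Along it, $u\geq u_0$ and $v_0\leq v<mu$. Let $u_1=\max(u_0,(1-qv_0)/p)$. At a point of the arc with $u=u_1+s$ and $s\geq0$, we have $w\geq1+ps$, and hence $v'\geq\kappa ps$. Integration yields
\begin{align*}
\tfrac12\kappa ps^2\leq v-v_0\leq|m|(|u_1|+s)+|v_0|.
\end{align*}
Consequently,
\begin{align*}
u\leq u_1+C'\big(1+\sqrt{|u_1|+|v_0|}\big)
\end{align*}
on the whole arc, with $C'$ depending only on $a$ and $b$. Thus the arc is bounded. If it starts on $H_1$ with $v_0=-r$, then $u_1=(1+qr)/p$ because $w\leq0$ on $H_1$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
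The hypotheses are invariant under time reversal, which changes the sign of $L_\infty$. A system and its time reversal are never both permanent (Lemma \ref{lem:general}(ii)), so it suffices to prove permanence for $L_\infty>0$. Since $\mathbf{s}_0$ preserves the hypotheses and $L_\infty$, we may also assume \eqref{eq:standing}. Let
\begin{align*}
(p_1,p_2,p_3,p_4)&=(a_3-a_1,\ b_2-b_3,\ a_2-a_4,\ b_4-b_1),\\
(q_1,q_2,q_3,q_4)&=(b_3-b_1,\ a_3-a_2,\ b_2-b_4,\ a_1-a_4).
\end{align*}
These eight numbers are nonnegative by \eqref{eq:nested}, and $L_\infty=\prod p_i-\prod q_i>0$. Hence all $p_i$ are positive, and $\rho=\prod(q_i/p_i+\eps)<1$ for a small $\eps>0$.

As $(p,q)=(p_1,q_1)$ and $c_2=p_1p_4+q_1q_4$, Lemma \ref{lem:passage} applies to $S_1$. The quarter turn $\mathbf{r}_3$ shifts the indices of $p_i$ and $q_i$ cyclically, so the lemma applies to each $S_i$, with the ratio $q_i/p_i$. Here the position $r$ on $H_1$, $H_2$, $H_3$, $H_4$ is measured by $-v$, $u$, $v$, $-u$, respectively. Thus no solution escapes, and the successive positions of a rotating solution on $H_1$ satisfy $r_{n+1}\leq\rho r_n+C$, with $C$ independent of the solution. Therefore $r_n\leq1+C/(1-\rho)$ for large $n$, and Lemma \ref{lem:criterion} gives permanence.
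\end{proof}

\section{Proof of Theorem \ref{thm:opposite}}\label{sec:opposite}

We first determine when escaping solutions exist, assuming
\begin{align}\label{eq:signs}
\det J>0,\qquad J_{12}<0<J_{21},\qquad J_{22}<0\leq J_{11}.
\end{align}
(The case $J_{11}=0$ is included for use in Section \ref{sec:same}.) Note that $m\geq0$. Along an escaping solution, $u$ is unbounded: otherwise $v\to\pm\infty$ and $\eta\to\mp\infty$, contrary to $\sgn\dot v=\sgn\eta$. So a solution can only escape \emph{to the right} ($u\to+\infty$) or \emph{to the left} ($u\to-\infty$), and $\mathbf{r}_2$ exchanges the two possibilities.

Let $y=mu-v$ be the distance below the nullcline $\xi=0$, measured vertically. Then
\begin{align*}
\xi=ky,\qquad \eta=\delta u-J_{22}y,\qquad w=\sigma u-qy,
\end{align*}
where $\delta=(\det J)/k>0$ and $\sigma=p+qm=-c_4/k$. The wedge $\{u>0,\ y>0\}$ is contained in $S_1$, and in it the ODE~\eqref{eq:v} reads
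\begin{align}\label{eq:y}
y'=m-\theta\,\e^{\sigma u}g(y),\qquad g(y)=\frac{\e^{-qy}}{1-\e^{-ky}}.
\end{align}
Here $\theta=1-\e^{-\eta}$ satisfies $1-\e^{-\delta u}<\theta<1$. Some solution escapes to the right if and only if the ODE~\eqref{eq:y} has a positive solution defined for all large $u$.

\begin{lemma}\label{lem:escape}
Assume \eqref{eq:signs}.
\begin{enumerate}[(i)]
\item No solution escapes to the right if and only if
\begin{align}\label{eq:R}
p\geq0,\quad \sigma\geq0,\quad\text{and, in case $\sigma=0$,}\quad g(y)>m\text{ for all }y>0.\tag{R}
\end{align}
\item If \eqref{eq:R} holds and $q<0$, then there is a $U>0$ such that no positive solution of the ODE~\eqref{eq:y} is defined on all of $(0,U]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:R} fails. We find a curve $v=\varphi(u)$ in the wedge on which the right hand side of \eqref{eq:v} is smaller than $\varphi'(u)$ for all large $u$. A solution of \eqref{eq:v} that starts below this part of the curve stays below it and increases. Hence it exists for all larger $u$, that is, it escapes.

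If $p<0$ or $\sigma<0$, choose $\mu\in\{0,m\}$ with $p+q\mu<0$, and let $\varphi(u)=\mu u-1-1/u$. On this curve $\xi\geq k$ and $w=(p+q\mu)u+O(1)$. So the right hand side of \eqref{eq:v} decays exponentially, whereas $\varphi'(u)\geq u^{-2}$. If $\sigma=0$ and $g(y_0)\leq m$ for some $y_0>0$, let $\varphi(u)=mu-y_0$. On this line the right hand side of \eqref{eq:v} equals $\theta g(y_0)<m$.

Now suppose that \eqref{eq:R} holds. We exclude escape to the right according to the sign of $q$.

\emph{Case $q>0$.} Since $p\geq0$, in the wedge we have $v'\geq\frac12\e^{qv}$ for large $u$. So $(\e^{-qv})'\leq-q/2$, which is impossible on a half-line.

\emph{Case $q=0$.} Here $g$ is strictly decreasing with limit $1$. Let $y$ be a positive solution on a half-line. If $\sigma>0$, then $y'\to-\infty$. If $\sigma=0$, then $m\leq1$, so $y'<1-\theta<\e^{-\delta u}$. Hence $y$ has an upper bound $Y$, and $\limsup y'\leq1-g(Y)<0$. Both conclusions contradict $y>0$.

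\emph{Case $q<0$.} Here $g$ tends to infinity at $0$ and at $\infty$, so it has a minimum $g_0>0$. As $u\to\infty$, the factor $\theta\e^{\sigma u}$ tends, uniformly in $y$, to $\infty$ if $\sigma>0$ and to $1>m/g_0$ if $\sigma=0$. Thus there are $u_0,\eps>0$ such that $\theta\e^{\sigma u}\geq m/g_0+\eps$ for $u\geq u_0$. For these $u$,
\begin{align*}
y'\leq-\eps g(y)\leq-\eps\e^{-qy},\qquad\text{and so}\qquad(\e^{qy})'\geq\eps|q|.
\end{align*}
Since $0<\e^{qy}<1$, there is no positive solution on $[u_0,U]$ for $U=u_0+1/(\eps|q|)$. This completes (i) and proves (ii).
\end{proof}

Let (R$'$) be condition \eqref{eq:R} for the system transformed by $\mathbf{r}_2$, in which $p$, $q$, $\sigma$ become $a_2-a_4$, $b_2-b_4$, $-c_3/k$. Under \eqref{eq:signs}, no solution escapes if and only if both \eqref{eq:R} and (R$'$) hold.

\begin{proof}[Proof of Theorem \ref{thm:opposite}]
By Lemma \ref{lem:det}, we may assume $\det J>0$. Then $J_{12}J_{21}<0$, so $\sgn J$ is one of the four patterns in Table \ref{tab:cases}. The reflection $\mathbf{s}_0$ exchanges (C1) with (C2), while $\mathbf{s}_1$ exchanges (C1) with (C4) and (C2) with (C3). Both preserve the hypotheses. Hence we may assume \eqref{eq:signs} with $J_{11}>0$. We show that permanence and (C1) are each equivalent to the pair \eqref{eq:R}, (R$'$).

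This pair includes the inequalities
\begin{align}\label{eq:weak}
a_4\leq a_2<a_1\leq a_3,\qquad c_3\leq0,\qquad c_4\leq0.
\end{align}
So they are necessary for permanence, and they also follow from (C1). We may therefore assume them. As \eqref{eq:nested} fails while $b_1<b_2$ and $b_3<b_4$, we then have
\begin{align}\label{eq:violated}
b_3<b_1\quad\text{or}\quad b_2<b_4.
\end{align}

\emph{Permanence.} A permanent system has no escaping solution, so it satisfies \eqref{eq:R} and (R$'$). Conversely, let both hold, so that no solution escapes. By \eqref{eq:violated}, after applying $\mathbf{r}_2$ if necessary, $q<0$. A rotating solution travels from $H_4$, where $u<0$, through the half-plane $y>0$ to a point $(u^*,mu^*)$ of $H_2$. On the way it traces a positive solution of the ODE~\eqref{eq:y} on $(0,u^*)$. By Lemma \ref{lem:escape}(ii), $u^*\leq U$. Thus every rotating solution visits a fixed bounded segment of $H_2$, and Lemma \ref{lem:criterion} gives permanence.

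\emph{Condition} (C1). If $c_3,c_4<0$, then \eqref{eq:R}, (R$'$), and (a) all hold. Otherwise, by \eqref{eq:det}, exactly one of $c_3$ and $c_4$ is zero. Since $\mathbf{r}_2$ preserves (C1), we may assume $c_3<0=c_4$. Then (R$'$) holds and $\sigma=0$. With $L=c_2/c_3$, the identities \eqref{eq:det} and \eqref{eq:cramer} give
\begin{align*}
c=(\det J)(1+L,-L,-1,0)\quad\text{and}\quad(p,q)=L\,(J_{11},-k).
\end{align*}
In particular, $L\geq0$. In the variable $z=\e^{-ky}$, condition \eqref{eq:R} becomes
\begin{align}\label{eq:z}
m\,z^L(1-z)<1\quad\text{for all }0<z<1.
\end{align}
If $L>0$, the maximum of $z^L(1-z)$ is $L^L/(L+1)^{L+1}$, attained at $z=L/(L+1)$. So \eqref{eq:z} is (b). If $L=0$, then \eqref{eq:z} means $m\leq1$. This is (c), because the trace condition follows: $P_1=P_3$, hence $b_2<b_4$ by \eqref{eq:violated}, and $\tr J=km+b_1-b_4<k(m-1)\leq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:same}}\label{sec:same}

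Let $f$ be the right hand side of the ODE~\eqref{eq:ode}, and let $h=\e^{-a_2u-b_4v}$, one of the Dulac functions of \cite{BHMR}. Then
\begin{align}\label{eq:div}
\dive(hf)=h\,\big(J_{11}\e^{a_1u+b_1v}+J_{22}\e^{a_3u+b_3v}\big).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:same}]
Clearly (ii) implies (i). If $\det J\leq0$ or $J_{11},J_{22}\geq0$, then all three properties fail, by Lemma \ref{lem:det} or by \eqref{eq:div} and Lemma \ref{lem:general}(ii). Applying $\mathbf{s}_1$ if necessary, we are left with $\det J>0$, $J_{11}\leq0$, and $J_{22}<0$. The origin is then a sink, and there is no closed orbit because \eqref{eq:div} is negative. By the Poincar\'e--Bendixson theorem, each of (i) and (ii) is equivalent to the boundedness of all solutions. We must show that boundedness always holds if $J_{11}<0$, and that it is equivalent to (B1) if $J_{11}=0$.

If $J_{12}J_{21}\geq0$, then $|J_{12}J_{21}|<J_{11}J_{22}$. So $J_{11}<0$, and there are $d_1,d_2>0$ with $|J_{12}|d_2<|J_{11}|d_1$ and $|J_{21}|d_1<|J_{22}|d_2$. Every positive multiple of the rectangle $[-d_1,d_1]\times[-d_2,d_2]$ is forward invariant, and boundedness follows.

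If $J_{12}J_{21}<0$, we use $\mathbf{s}_0$ to achieve \eqref{eq:standing}. One turn of a rotating solution from $H_1$ to $H_1$, together with the segment between its endpoints, bounds a compact region. As \eqref{eq:div} is negative, the flux of $hf$ across the segment is inward. So the solution stays in this region. Hence only escaping solutions can be unbounded.

For $J_{11}<0$ there are none. Indeed, in $S_1$ both $u$ and $v$ increase while $J_{11}u+J_{12}v>0$, so they stay bounded. The same holds in the other sectors, since $\mathbf{r}_3$ preserves $\sgn J=\sm{-}{-}{+}{-}$. For $J_{11}=0$, Lemma \ref{lem:escape} applies with $m=0$ and $\sigma=p$. Conditions \eqref{eq:R} and (R$'$) then reduce to $a_1\leq a_3$ and $a_4\leq a_2$, which is (B1).
\end{proof}

We remark that the last lemma of \cite[Section 5]{BH} establishes criterion (c) also when \eqref{eq:nested} holds, and that the above argument does so too. Assume \eqref{eq:signs}, \eqref{eq:weak}, and $P_1=P_3$. Then \eqref{eq:div} has the sign of $\tr J$ everywhere, so permanence requires $\tr J<0$. Given this, the flux argument shows that permanence and global asymptotic stability are both equivalent to the absence of escape, that is, to $m\leq1$.

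\section{An example}

The Lotka reactions with generalized mass-action kinetics, studied in \cite{BHM,BH}, include the family
\begin{align*}
\dot x_1=x_1^{1+\beta}-x_1x_2^{\beta},\qquad \dot x_2=\lambda\,(x_1x_2^{\beta}-x_2)
\end{align*}
with $0<\beta<1$ and $\lambda>0$. Here $a=(\beta,0,1,0)$ and $b=\lambda(0,\beta,\beta-1,0)$. So \eqref{eq:signs} and \eqref{eq:weak} hold, with $q<0$, $\sigma=0$, $m=1/\lambda$, $L=(1-\beta)/\beta$, and $z=(x_2/x_1)^\beta$. By \eqref{eq:z}, the system is permanent exactly for $\lambda>\beta(1-\beta)^{(1-\beta)/\beta}$, the threshold found in \cite{BH}. For all other $\lambda$, the proof of Lemma \ref{lem:escape} shows where permanence fails: the region
\begin{align*}
x_1>1,\qquad 0<x_2<(1-\beta)^{1/\beta}x_1
\end{align*}
is forward invariant, and every solution in it is unbounded.

\appendix
\section{General facts on permanence}

The compactness argument below is standard, see for instance \cite{Hu,RW}.

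\begin{lemma}\label{lem:general}
Let $f$ be a $C^1$ vector field on $\mathbb{R}^2$.
\begin{enumerate}[(i)]
\item The system $\dot x=f(x)$ is permanent if and only if some bounded set is visited by every solution.
\item If it is permanent, then $\dot x=-f(x)$ is not, and no positive $C^1$ function $h$ satisfies $\dive(hf)\geq0$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Necessity is clear. Suppose that every solution visits an open disc $B$. Applying this to a later point of the orbit, we see that it does so at a positive time. Let $D$ be compact. By continuous dependence and compactness, there are $0<\tau_D\leq T_D$ such that each solution starting in $D$ is in $B$ at some time in $[\tau_D,T_D]$. Iterating this for $D=\overline B$ shows that solutions starting in $\overline B$ exist for all $t\geq0$ and visit $\overline B$ in every closed time interval of length $T_{\overline B}$. Hence, with $\Phi$ denoting the flow, the compact set $K=\Phi_{[0,T_{\overline B}]}(\overline B)$ is forward invariant, and
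\begin{align}\label{eq:absorb}
\Phi_t(D)\subseteq K\quad\text{for all compact $D$ and all $t\geq T_D$.}
\end{align}

(ii) By \eqref{eq:absorb}, the union of the forward orbits that start in a compact set $D$ is bounded. The backward orbit of any point outside this union misses $D$. So the reversed system is not permanent, by (i). If $\dive(hf)\geq0$, then $\int_{\Phi_t(D)}h$ is nondecreasing in $t$ by Liouville's formula. This contradicts \eqref{eq:absorb} for a closed disc $D$ that contains $K$ in its interior.
\end{proof}

\end{document}
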